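\documentclass[12pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dft}{def}

\newtheorem{Defi}{Definition}[section]
\newtheorem{Rem}[Defi]{Remark}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Thm}[Defi]{Theorem}

\begin{document}
\title{Curves of genus four and five with small defect}
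\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract}.
Serre asked whether, for fixed genus, the maximal number of points of a curve
over $\FF_q$ stays at bounded distance from the Weil bound. We show that for
odd $q$ this distance is $O(q^{3/10})$ in genus $4$ and $O(q^{1/3})$ in
genus $5$. For a set of characteristics of positive density we obtain
$O(q^{1/4})$ in genus $4$. The curves of genus $4$ are hyperelliptic.
Serre's question itself is not settled.

{\bf Mathematics Subject Classification 2020.} 11G20, 14G15, 14H40, 11G18

{\bf Key words}. curves with many points, Weil bound, defect, split Jacobian,
Shimura curve}
\end{quote}

\section*{Introduction}
Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$
over $\FF_q$. By the Weil--Serre bound the {\em defect}
$$ \dft_q(g) = q+1+g\lfloor 2\sqrt q\rfloor - N_q(g) $$
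is non-negative. Serre (\cite{Se20}) asked whether it is bounded when $g$ is
fixed and $q$ varies.
\par
This is so for $g=1$ by the work of Deuring and Waterhouse, and for $g=2$ by
\cite{Se20}. For $g=3$ Lauter (\cite{La02}) found, for every $q$, a curve
within $3$ points of either the upper or the lower bound. In these cases the
Torelli map is dominant, which is no longer true for $g\geq 4$. In genus $4$
Howe (\cite{Ho16}) has an algorithm which finds curves of small defect in
practice, but its analysis is heuristic. To our knowledge the best published
estimate for $g\geq4$ that covers all prime fields is
$\dft_q(g)=o(\sqrt q)$. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler
(\cite{BHLR24}) deduce it from the equidistribution theorem of Katz and Sarnak
(\cite{KS99}). The error term in that theorem saves a small power of $q$,
namely $q^{1/36}$ for $g=4$ and $q^{1/55}$ for $g=5$ (see
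Remark~\ref{KSrem}).
\par
We do not prove that the defect is bounded. Our results are the following
upper bounds.
\par\medskip
{\bf Theorems \ref{gen4}--\ref{gen5}.} {\it For odd $q$ we have
$$ \dft_q(4) = O(q^{3/10}) \quad\text{and}\quad \dft_q(5) = O(q^{1/3}). $$
If $q$ is a power of a prime from a certain set of positive density, then
$\dft_q(4)=O(q^{1/4})$.}
\par\medskip
In all three cases the Jacobian splits. For the first bound we apply
equidistribution only in genus $2$, where the vanishing of a cohomology group
gives a better error term. This produces so many curves of genus $2$ with small
defect that two of them must share five branch points. For the second bound we
use families whose Jacobians have a fixed part of bounded defect. For the third
we construct Frobenius directly, as an endomorphism of a CM point on a Shimura
curve in the hyperelliptic locus.
\par
The results are stated precisely in \S 1. In \S 2 we estimate high moments of
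Frobenius traces, uniformly in the exponent. The bounds for all odd $q$ are
derived from this in \S 3. The Shimura curve is treated in \S 4, which is
independent of \S\S 2 and 3.

\subsubsection*{Notation}
{\em Throughout, $q$ is a power of an odd prime $p$.} Curves are smooth,
projective and geometrically connected, and an affine equation stands for its
smooth projective model. For a curve or an abelian variety $X$ over $\FF_q$ we
write $a(X)$ for the trace of Frobenius on $H^1$. Thus
$\#C(\FF_q)=q+1-a(C)$ for a curve $C$. The letter $c$ denotes positive
constants, not always the same. Unless stated otherwise, they and the constants
implied by $O(\cdot)$ are absolute.

\section{Bounds for the defect} \label{secresults}

\begin{Thm} \label{gen4}
There is a constant $c$ such that for every odd $q$ there is a hyperelliptic
curve $C/\FF_q$ of genus $4$ with
$$ \#C(\FF_q) \geq q+1+8\sqrt q - c\,q^{3/10}. $$
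\end{Thm}

\begin{Thm} \label{gen4split}
There are a number field $L$ and a constant $c$ with the following property.
If $p$ splits completely in $L$ and $q$ is a power of $p$, then there is a
hyperelliptic curve $C/\FF_q$ of genus $4$ with
$$ \#C(\FF_q) \geq q+1+8\sqrt q - c\,q^{1/4}. $$
\end{Thm}

\begin{Thm} \label{gen5}
There is a constant $c$ such that for every odd $q$ there is a curve $C/\FF_q$
of genus $5$ with
$$ \#C(\FF_q) \geq q+1+10\sqrt q - c\,q^{1/3}. $$
\end{Thm}

Hyperelliptic curves of every genus exist over every finite field. Enlarging
$c$, we may therefore {\em assume in the proofs that $q$ is large}.
\par
The curves in Theorems \ref{gen4} and \ref{gen5} are fibre products of double
covers of the line. This is a familiar source of curves with many points, see
for example \cite{Ho16} and \cite{BHLR24}. We use it in the following form,
which is a special case of the decompositions in \cite{KR89}.

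\begin{Lemma} \label{fibprod}
Let $f_1,\ldots,f_r\in\FF_q[x]$ be multiplicatively independent modulo squares
in $\ol{\FF}_q(x)$. Let $C$ be the curve with function field
$\FF_q(x,\sqrt{f_1},\ldots,\sqrt{f_r})$. For
$\emptyset\neq I\subset\{1,\ldots,r\}$ let $C_I$ be the curve
$y^2=\prod_{i\in I}f_i$. Then
$$ g(C)=\sum_I g(C_I) \quad\text{and}\quad a(C)=\sum_I a(C_I). $$
\end{Lemma}
{\bf Proof:} Decompose $H^1(C)$ according to the characters of the Galois group
$(\ZZ/2\ZZ)^r$ of $C\to\PP^1$. The invariant part is zero, and the other
eigenspaces are the $H^1(C_I)$.
\hfill $\Box$

\section{High moments of Frobenius traces} \label{secmoments}

Power sums of traces are used in \cite{BHLR24} to bound $N_q(g)$ from below.
We let the exponent grow like a power of $q$, and we need to count the large
traces as well as to detect them.

\begin{Lemma} \label{momlemma}
Let $K$ be a compact Lie group of dimension $d>0$ with its Haar probability
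measure. Let $u:K\to[0,1]$ be a smooth function such that $u^{-1}(1)$ is finite
and non-empty and the Hessian of $u$ is non-degenerate at these points. Put
$m_n=\int_K u^n$ and let $A>0$. Then there is a constant $c=c(K,u,A)$ with the
following property.
\par
Let $X$ be a finite set, with numbers $w_x,u_x\in[0,1]$ for $x\in X$. Suppose
that $R>0$, $N\geq cR$ and
$$ \Bigl|\sum_{x\in X} w_x u_x^n - N m_n\Bigr| \leq AR
\quad\text{for all } n\geq1. $$
Then $u_x\geq 1-c\,(R/N)^{2/d}$ for at least $2AR$ elements $x\in X$.
\end{Lemma}
{\bf Proof:} By Laplace's method there are $c_1,c_2>0$ with
$c_1n^{-d/2}\leq m_n\leq c_2n^{-d/2}$ for all $n\geq 1$. Put
$c_3=2^{-1-d/2}c_1$ and choose $k>0$ with $e^{-k}c_2\leq c_3$. Let $W_n$ be the
number of $x$ with $u_x\geq 1-k/n$. All other $x$ satisfy $u_x^n\leq e^{-k}$,
so
$$ \sum_x w_xu_x^{2n} \leq W_n + e^{-k}\sum_x w_xu_x^n. $$
The hypothesis now gives
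$$ W_n \geq N(m_{2n}-e^{-k}m_n)-2AR \geq c_3Nn^{-d/2}-2AR. $$
Take for $n$ the integer part of $y=(c_3N/(4AR))^{2/d}$. If $c$ is large then
$y\geq1$, hence $n\geq y/2$. We obtain $W_n\geq 2AR$ and
$k/n\leq 2k/y\leq c\,(R/N)^{2/d}$.
\hfill $\Box$

\begin{Rem} \label{KSrem} {\rm
For a family with monodromy group $Sp_{2g}$ we have $d=2g^2+g$, and Deligne's
theorem gives $R/N=q^{-1/2}$. The lemma then bounds the defect by
$O(q^{1/2-1/d})$. These are the exponents quoted in the introduction.
}\end{Rem}

For abelian surfaces one can take $R/N=q^{-1}$. Let $\cA$ be the moduli stack
over $\ZZ[1/2]$ of principally polarised abelian surfaces with a symplectic
level-$2$-structure. Let $[\cA(\FF_q)]$ be the set of isomorphism classes of
its $\FF_q$-points, and write $a(x)$ for the trace of the surface
underlying~$x$.

\begin{Prop} \label{momA2}
Uniformly for odd $q$ and $n\geq1$ we have
$$ \sum_{x\in[\cA(\FF_q)]} \frac{1}{\#\Aut(x)}
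\Bigl(\frac{a(x)^2}{16q}\Bigr)^{n}
= q^3\int_{USp(4)}\Bigl(\frac{\tr^2}{16}\Bigr)^{n} + O(q^2). $$
\end{Prop}
{\bf Proof:} Let $\VV=R^1f_*\QQ_2$, where $f$ is the universal abelian surface,
and put
$$ H^i=H^i_c(\cA_{\ol{\FF}_q},\VV^{\otimes 2n}). $$
By the trace formula for stacks (\cite{Be93}) the left-hand side is
$(16q)^{-n}\sum_{i=0}^6(-1)^i\tr({\rm Frob}\,|\,H^i)$.
\par
The dimension of $H^i$ can be computed over $\CC$. Indeed, $\cA$ is the
quotient of the moduli scheme of level $4$ by a finite group. That scheme has a
smooth compactification over $\ZZ[1/2]$ whose boundary is a relative normal
crossing divisor (\cite{FC90} Ch.~IV). The sheaf $\VV$ is tamely ramified along
the boundary by Abhyankar's lemma, so the cohomology with compact support of
its tensor powers is lisse over $\ZZ[1/2]$. By Poincar\'e duality
$$ \dim H^i=\dim H^{6-i}(\Gamma(2),V^{\otimes 2n}), $$
where $\Gamma(2)\subset Sp_4(\ZZ)$ is the principal congruence subgroup and
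$V=\QQ^4$. We treat three ranges of $i$.
\par
{\it The case $i=6$.} The group $\Gamma(2)$ is Zariski dense in $Sp_4$. Hence
$\dim H^6=\int_{USp(4)}\tr^{2n}$. The invariants of $Sp_4$ in
$V^{\otimes 2n}$ are spanned by products of copies of the symplectic form, so
Frobenius acts on $H^6$ by $q^{n+3}$. This gives the main term.
\par
{\it The case $i=5$.} The first cohomology of a subgroup of finite index in
$Sp_4(\ZZ)$, with coefficients in any finite-dimensional representation over a
field of characteristic zero, vanishes (\cite{BMS67} \S 16, see also
\cite{Ma91} Ch.~IX). Hence $H^5=0$.
\par
{\it The case $i\leq4$.} The subgroup $\Gamma(4)$ has a finite classifying
complex, with $b$ cells say. Therefore $\sum_i\dim H^i\leq b\cdot16^n$. By
\cite{De80} Th.~3.3.1 the eigenvalues of Frobenius on $H^i$ have absolute value
at most $q^{n+i/2}\leq q^{n+2}$. These degrees contribute at most $bq^2$ in
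absolute value.
\hfill $\Box$
\par\medskip
For genus $5$ we need a corresponding statement over a one-dimensional base.
Let $E_\lambda$ denote the Legendre curve $y^2=x(x-1)(x-\lambda)$. Fix
$\kappa\in\FF_q\smallsetminus\{0,1\}$ and let
$$ B=\{\,b\in\mathbb{G}_m \;:\; b^2\neq 1,\ \kappa^{-1},\ \kappa^{-2}\,\}. $$
For $b\in B$ we put $\alpha=\kappa b$ and $s=\alpha b$. Then
$\alpha,\alpha^{-1},b,b^{-1}$ are distinct, and
$$ M_b:\quad y^2=s\,(x-\alpha)(x-\alpha^{-1})(x-b)(x-b^{-1}) $$
is a curve of genus one. We set
$$ u_b=\frac{1}{16}\Bigl(2-\frac{a(E_s)}{\sqrt q}\Bigr)
\Bigl(2-\frac{a(M_b)}{\sqrt q}\Bigr) \in [0,1]. $$

\begin{Prop} \label{momB}
For all $\kappa$ and all $n\geq1$ we have
$$ \Bigl|\sum_{b\in B(\FF_q)}u_b^n
- q\int_{SU(2)^2}\Bigl(\frac{(2-\tr g_1)(2-\tr g_2)}{16}\Bigr)^n\Bigr|
\leq 7\sqrt q. $$
\end{Prop}
{\bf Proof:} Let $\VV_1$ and $\VV_2$ be the $2$-adic sheaves of rank two on $B$
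given by $H^1$ of the families $E_s$ and $M_b$. In both families the branch
points are rational. Thus the monodromy groups are pro-$2$ groups, and the
sheaves are tame.
\par
The family $E_s$ is not isotrivial and has good reduction at $b=1$. The cross
ratio
$$ \frac{(\alpha-\alpha^{-1})(b-b^{-1})}{(\alpha-b)(\alpha^{-1}-b^{-1})} $$
has a zero at $b=1$, so the $j$-invariant of $M_b$ has a pole there. Hence the
geometric monodromy group of $\VV_1\oplus\VV_2$ surjects onto both factors of
$SL_2\times SL_2$. It also contains an element $(1,\gamma)$ with $\gamma\neq1$
unipotent. By Goursat's lemma it is the whole product.
\par
Consider $\VV_1^{\otimes i}\otimes\VV_2^{\otimes j}$. Its $H^0_c$ is zero. Its
$H^2_c$ has dimension $\mu_{ij}=\int(\tr g_1)^i(\tr g_2)^j\leq2^{i+j}$, and
Frobenius acts on it by $q^{1+(i+j)/2}$, for the same reason as above. The
complement of $B$ in $\PP^1$ has at most $8$ geometric points. By tameness
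$\dim H^1_c\leq 7\cdot2^{i+j}$, and \cite{De80} gives
$$ \Bigl|\sum_{b}q^{-(i+j)/2}a(E_s)^ia(M_b)^j-q\,\mu_{ij}\Bigr|
\leq 7\cdot 2^{i+j}\sqrt q. $$
Finally write $((2-X)(2-Y)/16)^n=\sum c_{ij}X^iY^j$ and note that
$\sum|c_{ij}|\,2^{i+j}=1$.
\hfill $\Box$

\section{Proof of the bounds for all odd $q$} \label{secproofs}

{\bf Proof of Thm.\ \ref{gen4}:} We first count abelian surfaces with large
trace (Step 1), then pass to equations of curves (Step 2) and finally find two
equations which differ in only one root (Step 3).
\par
{\it Step 1:} Let $A$ be an absolute constant, at least as large as the one
implied in Prop.~\ref{momA2} and to be fixed in Step 2. We apply
Lemma~\ref{momlemma} to $X=[\cA(\FF_q)]$ with
$$ K=USp(4),\quad d=10,\quad u=\tr^2/16,\quad N=q^3,\quad R=q^2. $$
The function $u$ has non-degenerate maxima at $\pm1$ and is smaller than $1$
elsewhere. For large $q$ we obtain at least $2Aq^2$ classes $x$ with
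$a(x)^2/16q\geq1-cq^{-1/5}$. They satisfy
\begin{equation} \label{good}
|a(x)|\geq 4\sqrt q-4c\,q^{3/10}.
\end{equation}
\par
{\it Step 2:} Suppose that the polarised surface underlying $x$ is
geometrically a product of two elliptic curves. Frobenius acts trivially on the
$2$-torsion, so it does not exchange the factors, and these are defined over
$\FF_q$. There are $O(q)$ elliptic curves over $\FF_q$, and a surface has at
most $720$ level structures. So the number of such $x$ is at most $A_0q^2$,
with an absolute constant $A_0$.
\par
By Weil's theorem every other $x$ is the Jacobian of a curve of genus $2$ over
$\FF_q$. The permutation group of the six Weierstrass points acts faithfully on
the $2$-torsion, so these points are rational. The curve therefore has an
equation
\begin{equation} \label{rosenhain}
y^2=e\,x(x-1)(x-\lambda)(x-\mu)(x-\nu)
\end{equation}
with $e\in\FF_q^\times$ and distinct
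$\lambda,\mu,\nu\in\FF_q\smallsetminus\{0,1\}$. Multiplying $e$ by a non-square
changes the sign of the trace. Hence (\ref{good}) depends only on the triple
$(\lambda,\mu,\nu)$, which we call {\em good} if (\ref{good}) holds. A triple
arises from at most $2\cdot720$ classes $x$. If we choose $A$ with
$2A>A_0+1440$, then there are more than $q^2$ good triples.
\par
{\it Step 3:} There are fewer than $q^2$ pairs $(\lambda,\mu)$. So we find good
triples $(\lambda,\mu,\nu_1)$ and $(\lambda,\mu,\nu_2)$ with $\nu_1\neq\nu_2$.
Let $C_i:y^2=f_i$ be the corresponding curves (\ref{rosenhain}), with the
constants $e_i$ chosen such that $a(C_i)\leq0$.
\par
Let $C$ be the curve of Lemma~\ref{fibprod} for $f_1,f_2$. Its third quotient
is
$$ y^2=e_1e_2\,(x-\nu_1)(x-\nu_2), $$
which is isomorphic to $\PP^1$. Hence $C$ is hyperelliptic of genus $4$, and
$$ a(C)=a(C_1)+a(C_2)\leq-8\sqrt q+8c\,q^{3/10}. $$
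\hfill $\Box$
\par\medskip
{\bf Proof of Thm.\ \ref{gen5}:} We first choose the fixed part. The interval
$[2\sqrt q-8,2\sqrt q)$ contains two integers congruent to $q+1$ modulo $4$,
and at least one of them is prime to $p$. By Deuring's theorem it is the trace
of an ordinary elliptic curve. An ordinary elliptic curve over $\FF_q$ whose
number of points is divisible by $4$ is isogenous to a Legendre curve
(\cite{AT02}). We thus find $\kappa\in\FF_q\smallsetminus\{0,1\}$ with
$a(E_\kappa)\geq2\sqrt q-8$.
\par
Let $e$ be a non-square in $\FF_q$. For $b\in B(\FF_q)$, with $\alpha$ and $s$
as in \S 2, let $C_b$ be the curve of Lemma~\ref{fibprod} for
\begin{align*}
f_1 &= e\,b\,x(x-\alpha)(x-b),\\
f_2 &= e\,\alpha\,x(x-\alpha^{-1})(x-b^{-1}),\\
f_3 &= b\,x(x-\alpha)(x-b^{-1}).
\end{align*}
Modulo squares the other four products are
\begin{align*}
f_1f_2f_3 &\equiv \alpha\,x(x-b)(x-\alpha^{-1}), &
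f_1f_3 &\equiv e\,(x-b)(x-b^{-1}),\\
f_1f_2 &\equiv s\,(x-\alpha)(x-\alpha^{-1})(x-b)(x-b^{-1}), &
f_2f_3 &\equiv e\,s\,(x-\alpha)(x-\alpha^{-1}).
\end{align*}
The substitutions $x=bX$ and $x=X/\alpha$ show that $f_1$ and $f_2$ both define
the quadratic twist of $E_\kappa$. The substitutions $x=X/b$ and $x=X/\alpha$
show that $f_3$ and $f_1f_2f_3$ both define $E_s$. The product $f_1f_2$ defines
$M_b$, and the remaining two quotients have genus $0$. Hence $C_b$ has genus
$5$ and
$$ a(C_b)=-2a(E_\kappa)+2a(E_s)+a(M_b). $$
\par
By Prop.~\ref{momB} we may apply Lemma~\ref{momlemma} with $K=SU(2)^2$, $d=6$,
$N=q$, $R=\sqrt q$ and $A=7$. For large $q$ it yields a point $b$ with
$u_b\geq1-cq^{-1/6}$, where $c$ does not depend on $\kappa$. Now $u_b$ is the
product of $(2-a(E_s)/\sqrt q)/4$ and $(2-a(M_b)/\sqrt q)/4$, which both lie in
$[0,1]$. So $a(E_s)$ and $a(M_b)$ are at most $-2\sqrt q+4cq^{1/3}$, and
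$$ a(C_b)\leq-10\sqrt q+12c\,q^{1/3}+16. $$
\hfill $\Box$

\section{A Shimura curve of hyperelliptic Jacobians} \label{secshimura}

\subsubsection*{The family and its group}
For $z\in\CC\smallsetminus\{\pm1\}$ consider the curve of genus $4$
$$ Y_z:\quad y^2=x(x^4-1)(x^4+2zx^2+1). $$
The automorphisms $(x,y)\mapsto(-x,iy)$ and $(x,y)\mapsto(1/x,iy/x^5)$ generate
a quaternion group $Q$ of order $8$, whose central involution is the
hyperelliptic one. The Jacobians of these curves are known to sweep out a
Shimura curve (see \cite{GV03} and \cite{FGP15}). We recall the description
that we need.
\par
Fix one member of the family. Let $\Lambda$ be its first homology group,
$\psi$ the intersection form and $V=\Lambda\otimes\QQ$. Then $V$ has dimension
two over the rational Hamilton quaternions. The centraliser of $Q$ in
$Sp(V,\psi)$ is the unitary group of a skew-hermitian form. Its identity
component $G$ is thus a form of $SO_4$, with
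$$ G(\RR)=SO^*(4)=(SL_2(\RR)\times SU(2))/\pm1, $$
and $V_\CC$ consists of two copies of the standard representation. The simply
connected cover of $G$ is ${\rm Res}_{F/\QQ}SL_1(D)$. Here $F$ is a quadratic
\'etale algebra with two real embeddings $\sigma_1,\sigma_2$, and $D$ is a
quaternion algebra over $F$ which is split at $\sigma_1$ and ramified at
$\sigma_2$. We write $b_1,b_2$ for the two real components of $b\in D$, and
likewise for elements of $F$.
\par
Letting $F^\times$ act through the norm, we extend the representation of this
cover on $V$ to $D^\times$. Over $\CC$ it is given by
$b\mapsto(b_1\otimes b_2)^{\oplus2}$. So it extends further to a multiplicative
polynomial map $\rho:D\to\End(V)$, defined over $\QQ$. The adjoint of $\rho(b)$
with respect to $\psi$ is $\rho(\bar b)$, and
\begin{equation} \label{rho}
\rho(b)\rho(\bar b)=N_{F/\QQ}(\Nrd b),\qquad
\tr\rho(b)=2\,N_{F/\QQ}(\Trd b).
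\end{equation}
\par
The fixed locus $\fH$ of $Q$ in the Siegel space of $(V,\psi)$ is the symmetric
space of $G(\RR)$, that is, a half plane. The complex structure at $\tau\in\fH$
is $\rho(j_\tau,1)$, where $j_\tau\in SL_2(\RR)$ fixes $\tau$ and
$j_\tau^2=-1$. Let $A_\tau$ be the principally polarised abelian variety
$V_\RR/\Lambda$ with this complex structure. The quotient of $\fH$ by an
arithmetic subgroup $\Gamma\subset SL_1(D)$ which stabilises $\Lambda$ is an
irreducible algebraic curve, and the family $Y_z$ is not isotrivial. Therefore
$A_\tau$ is the Jacobian of some $Y_z$ for all $\tau$ outside finitely many
$\Gamma$-orbits. We call the points of these orbits {\em exceptional}.

\begin{Lemma} \label{Ffield}
The algebra $F$ is a real quadratic field.
\end{Lemma}
{\bf Proof:} Otherwise the Hodge group of every $A_\tau$ would lie in a
$\QQ$-form of $SL_2$. A member with complex multiplication would then have a
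one-dimensional Hodge group, so it would be isogenous to a power of an elliptic
curve. But the Jacobian of $Y_0:y^2=x^9-x$ has complex multiplication by
$\QQ(\zeta_{16})$, of type $\{1,3,5,7\}$. The stabiliser of this set in
$(\ZZ/16\ZZ)^\times$ is $\{1,7\}$, so the simple factors of this Jacobian are
surfaces.
\hfill $\Box$

\subsubsection*{Endomorphisms with prescribed characteristic polynomial}
If $b\in D$ generates a totally imaginary quadratic extension of $F$, then
$b_1$ has a unique fixed point $\tau(b)\in\fH$, and it commutes with
$j_{\tau(b)}$. The proof of the next result follows Eichler's method for
embedding quadratic orders in quaternion orders. An auxiliary prime removes the
selectivity obstruction studied in \cite{CF99} and avoids the exceptional
points at the same time.

\begin{Prop} \label{embed}
There are an integer $M\geq1$ and an element $t_0\in\cO_F$ with the following
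property. Let $t,\varpi\in\cO_F$ satisfy
$$ t\equiv t_0,\quad \varpi\equiv1 \pmod M, $$
and suppose that $t^2-4\varpi$ is totally negative. Then there is $b\in D$ with
$\Trd b=t$ and $\Nrd b=\varpi$, such that $\rho(b)$ and $\rho(\bar b)$ map
$\Lambda$ into itself and $\tau(b)$ is not exceptional.
\end{Prop}
{\bf Proof:} We fix the congruences (Step 1), solve the problem locally
(Step 2) and then pass to a global solution (Step 3). An index $\ell$ denotes
completion at the prime number $\ell$.
\par
{\it Step 1:} Let $\cO$ be a maximal order of $D$. As $\rho$ is a polynomial
map, there is a finite set $S$ of primes such that for $\ell\notin S$
$$ \cO_\ell\cong M_2(\cO_{F,\ell}) \quad\text{and}\quad
\rho(\cO_\ell)\subset\End(\Lambda_\ell). $$
For every $\ell$ let $U_\ell$ be the stabiliser of $\Lambda_\ell$ in
$\cO_\ell^\times$. It is open, and equal to $\cO_\ell^\times$ for
$\ell\notin S$. Put $U=\prod U_\ell$. Let $\cE$ be the set of totally imaginary
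quadratic extensions $K/F$ with one of the following properties:
\begin{itemize}
\item[i)] The group $\Nrd(U)$ is contained in $F^\times N_{K/F}(\Ad_K^\times)$.
\item[ii)] We have $K\cong F(b)$ for some $b\in D$ such that $\tau(b)$ is
exceptional.
\end{itemize}
The fields in i) have bounded conductor. In ii) the field $F(b)$ is the
centraliser of $j_{\tau(b)}$ in $D$, so up to isomorphism it depends only on
the $\Gamma$-orbit of $\tau(b)$. Hence $\cE$ is finite. Choose a prime
$\ell_0\notin S$ which splits completely in all fields of $\cE$, and put
$S'=S\cup\{\ell_0\}$.
\par
For $\ell\in S'$ choose $b_\ell\in U_\ell$ of reduced norm $1$ whose
characteristic polynomial is irreducible over $F_v$ for each $v\mid\ell$. Such
elements exist arbitrarily close to $1$. The map $(\Trd,\Nrd)$ is a submersion
at $b_\ell$, and irreducibility is an open condition. By the Chinese remainder
theorem we find $t_0$, and $M$ divisible by all primes of $S'$, such that the
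congruences in the statement imply the following for each $\ell\in S'$: the
polynomial $P=X^2-tX+\varpi$ is irreducible over $F_v$ for each $v\mid\ell$,
and it is the characteristic polynomial of an element of $U_\ell$.
\par
{\it Step 2:} Let $K=F(\beta)$ with $P(\beta)=0$. This field is totally
imaginary, and no place of $F$ above $S'$ splits in it. Hence $K$ embeds into
$D$, and we fix an embedding. By the choice of $\ell_0$ we have $K\notin\cE$.
\par
For $\ell\notin S$ the companion matrix of $P$ lies in $\cO_\ell$. Elements of
$D_\ell$ with characteristic polynomial $P$ are conjugate. So there are
$g_\ell\in D_\ell^\times$, almost all equal to $1$, with
\begin{equation} \label{local}
g_\ell^{-1}\beta g_\ell\in U_\ell \quad(\ell\in S),\qquad
g_\ell^{-1}\beta g_\ell\in\cO_\ell \quad(\ell\notin S).
\end{equation}
\par
{\it Step 3:} Let $g=(g_\ell)$, and view $\Nrd(g)$ as an idele with trivial
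components at infinity. The group $F^\times N_{K/F}(\Ad_K^\times)$ has index
two in $\Ad_F^\times$ and does not contain $\Nrd(U)$. Therefore
$$ \Nrd(g)=x\,N_{K/F}(k)\,\Nrd(u')
\quad\text{with } x\in F^\times,\ k\in\Ad_K^\times,\ u'\in U. $$
The components at infinity show that $x$ is totally positive. Thus
$x=\Nrd(\delta')$ for some $\delta'\in D^\times$. If $k_f$ is the finite part
of $k$, then $\delta'^{-1}k_f^{-1}g\,u'^{-1}$ has reduced norm $1$. Strong
approximation holds for $SL_1(D)$, because $F$ is a field and $D$ is split at
$\sigma_1$. We conclude that
$$ g=k_f\,\delta\,u \quad\text{with } \delta\in D^\times,\ u\in U. $$
Put $b=\delta^{-1}\beta\delta$. Since $k_f$ commutes with $\beta$, we have
$b=u(g^{-1}\beta g)u^{-1}$. By (\ref{local}), $b$ lies in $U_\ell$ for
$\ell\in S$ and in $\cO_\ell$ for $\ell\notin S$. So $\rho(b)$ maps $\Lambda$
into itself. The same holds for $\rho(\bar b)$: for $\ell\notin S$ we have
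$\bar b\in\cO_\ell$, and for $\ell\in S$ we use
$\rho(\bar b)=N_{F/\QQ}(\varpi)\rho(b)^{-1}$. Finally $\tau(b)$ is not
exceptional, since $K\notin\cE$.
\hfill $\Box$

\subsubsection*{Reduction modulo $p$}
We use Deligne's description of ordinary abelian varieties (\cite{De69}),
together with Howe's treatment of polarisations (\cite{Ho95} \S 4), in the
following form.

\begin{Thm} \label{DeligneHowe}
Let $A$ be a principally polarised complex abelian variety. Let $\pi$ be an
endomorphism of $A$ with $\pi\pi^\dagger=q$, where $\dagger$ is the Rosati
involution. Suppose that there is a valuation $v$ of $\ol{\QQ}\subset\CC$ above
$p$ such that every eigenvalue $\xi$ of $\pi$ on ${\rm Lie}(A)$ satisfies
$v(\xi)=v(q)$. Then there are a principally polarised ordinary abelian variety
$A_0/\FF_q$ and an embedding $W(\FF_q)\to\CC$ such that $A$, with its
polarisation, is the base change of the canonical lift of $A_0$, and $\pi$ is
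the lift of Frobenius.
\end{Thm}

{\bf Proof of Thm.\ \ref{gen4split}:} Let $M$ and $t_0$ be as in
Prop.~\ref{embed}. Let $L$ be the compositum of $\QQ(\zeta_{4M})$ and the ray
class field of $F$ modulo $M$ and both infinite places. Suppose that $p$ splits
completely in $L$ and let $q=p^r$. Then $p\nmid 2M$ and $p\cO_F=\fp\fp'$ with
$\fp\neq\fp'$. Moreover $\fp^r$ has a totally positive generator
$\varpi\equiv1\pmod M$.
\par
{\it Step 1:} We choose the trace. The totally positive units congruent to $1$
modulo $M$ have finite index in $\cO_F^\times$. Multiplying $\varpi$ by such a
unit, we may assume that $\varpi_1$ and $\varpi_2$ lie between $c^{-1}\sqrt q$
and $c\sqrt q$. The set $t_0+M\cO_F$ is a translate of a lattice in $\RR^2$. So
there is a constant $c_0$ such that every open square of side $c_0$ contains
two of its points which differ by $M$. At most one of the two lies in $\fp$. We
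thus find $t\equiv t_0\pmod M$ with $t\notin\fp$ and
$$ 2\sqrt{\varpi_i}-c_0<t_i<2\sqrt{\varpi_i}\qquad(i=1,2). $$
For large $q$ the $t_i$ are positive, and $t^2-4\varpi$ is totally negative.
\par
Let $b$ be given by Prop.~\ref{embed}, and put $\tau=\tau(b)$ and
$\pi=\rho(b)$. Then $\pi$ is an endomorphism of $A_\tau$. By (\ref{rho}) it
satisfies $\pi\pi^\dagger=q$ and
\begin{equation} \label{trace}
\tr(\pi\,|\,V)=2t_1t_2\geq8\sqrt q-4c_0(\sqrt{\varpi_1}+\sqrt{\varpi_2})
\geq 8\sqrt q-c\,q^{1/4}.
\end{equation}
\par
{\it Step 2:} We check the hypothesis of Thm.~\ref{DeligneHowe}. Let
$\beta_i,\bar\beta_i$ be the roots of $X^2-t_iX+\varpi_i$, where $\beta_1$ is
the eigenvalue of $b_1$ on the $\sqrt{-1}$-eigenspace of $j_\tau$. The
eigenvalues of $\pi$ on ${\rm Lie}(A_\tau)$ are $\beta_1\beta_2$ and
$\beta_1\bar\beta_2$, each with multiplicity two.
\par
Since $\varpi\in\fp$ and $t\notin\fp$, the prime $\fp$ splits in $F(b)$, and
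$b$ lies in exactly one of the two primes above it. Hence there is a valuation
$v$ of $\ol{\QQ}$ which induces $\fp$ via $\sigma_1$ and satisfies
$v(\beta_1)=v(q)$. Via $\sigma_2$ it induces $\fp'$. Therefore
$v(\varpi_2)=0$, and so $v(\beta_2)=v(\bar\beta_2)=0$. Both eigenvalues thus
have valuation $v(q)$. We obtain a principally polarised ordinary abelian
variety $A_0/\FF_q$ with canonical lift $A_\tau$ and $a(A_0)=2t_1t_2$.
\par
{\it Step 3:} As $\tau$ is not exceptional, $A_\tau$ is the Jacobian of a
smooth hyperelliptic curve $Y$. In particular its only Rosati-symmetric
idempotent endomorphisms are $0$ and $1$. Every endomorphism of $A_0$ over
$\ol{\FF}_q$ lifts to the canonical lift. Hence $A_0$ is geometrically
indecomposable as a polarised abelian variety.
\par
The curve $Y$ has a stable model over a finite extension of $W(\FF_q)$, and the
Jacobian of the geometric special fibre is $A_0\otimes\ol{\FF}_q$. So this
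fibre is of compact type, and by indecomposability it is smooth. It is
hyperelliptic, being a specialisation of $Y$. A principally polarised abelian
variety over $\FF_q$ which is geometrically the Jacobian of a hyperelliptic
curve is the Jacobian of such a curve over $\FF_q$ (Serre's appendix to
\cite{La01}). Let $C$ be the quadratic twist of this curve. Then
$a(C)=-2t_1t_2$, and (\ref{trace}) gives the theorem.
\hfill $\Box$

\begin{Rem} {\rm
Neither construction in genus $4$ yields a bounded defect as it stands. In
\S 3 we need more than $q^2$ good triples, and this is what fixes the exponent
$3/10$. In \S 4 the loss of $q^{1/4}$ comes from having to approximate both
conjugates of $2\sqrt{\varpi}$ by those of a single integer of $F$. It would
disappear for a Shimura curve of hyperelliptic Jacobians without fixed part
that belongs to a quaternion algebra over $\QQ$. We do not know such a curve in
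genus $4$.
}\end{Rem}

\end{document}
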